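\documentclass[12pt,reqno]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[colorlinks]{hyperref}

\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\Ker}{Ker}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\jap}[1]{\langle#1\rangle}
\newcommand{\bbR}{{\mathbb R}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\dd}{\mathrm d}
\newcommand{\Cc}{C^\infty_{\mathrm{comp}}(\bbR_+)}
\newcommand{\Mf}{\calM_{\mathrm{finite}}}
\newcommand{\Mc}{\calM_{\mathrm{cofinite}}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{definition*}{Definition}

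\begin{document}

\title[The involution theorem for positive Hankel operators]{A short proof of the involution theorem for positive Hankel operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A finite measure $\mu$ on $\mathbb{R}_+$ determines a positive, possibly unbounded, Hankel operator in $L^2(\mathbb{R}_+)$, whose kernel function is the Laplace transform of $\mu$. This operator has a distinguished scalar spectral measure $\sigma$. Pushnitski and Treil proved that the map $\mu\mapsto\sigma$ is an involution. We give a short self-contained proof of their theorem and of its counterpart for co-finite measures. The point is to solve a Lyapunov equation for the \emph{bounded} operator in $L^2(\mu)$ with the kernel $x/(x+y)$. This removes the need for density theorems in graph norms and for the Heinz inequality.
\end{abstract}

\maketitle

\section{Introduction}\label{sec.intro}

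\subsection{Positive Hankel operators}
Throughout, $\bbR_+=(0,\infty)$, $L^2=L^2(\bbR_+)$, and a measure is a positive Borel measure on $\bbR_+$; thus there is never any mass at the origin. We work with two classes of measures:
\[
\Mf=\{\mu:\mu(\bbR_+)<\infty\},\qquad
\Mc=\Bigl\{\mu:\int_0^\infty\frac{\dd\mu(x)}{x^{2}}<\infty\Bigr\}.
\]
Their elements are called \emph{finite} and \emph{co-finite}, respectively. For $\mu$ in either class, put
\[
h_\mu(t)=\int_0^\infty e^{-tx}\dd\mu(x),\qquad t>0.
\]
The Hankel operator $\Gamma_\mu$ is the operator in $L^2$ with the integral kernel $h_\mu(t+s)$. As it may be unbounded, it is defined through its quadratic form \cite{Ya,PT0}. Let
\[
(\calL f)(x)=\int_0^\infty e^{-tx}f(t)\dd t,\qquad x>0,
\]
and let $L$ be the operator from $L^2$ to $L^2(\mu)$ given by
\[
Lf=\calL f,\qquad \Dom L=\{f\in L^2:\calL f\in L^2(\mu)\}.
\]
We check in Lemma~\ref{lma.L} that $L$ is closed and that its domain contains the space $\Cc$ of smooth functions with compact support in $\bbR_+$.

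\begin{definition*}[Operator $\Gamma_\mu$]
$\Gamma_\mu=L^*L$ is the self-adjoint operator of the closed form $\int_0^\infty\abs{\calL f}^2\dd\mu$ on $\Dom L$. Its restriction to $(\Ker\Gamma_\mu)^\perp=\overline{\Ran\Gamma_\mu}$ is denoted by $\Gamma_\mu^\perp$.
\end{definition*}

\subsection{Cyclic elements and spectral measures}
The spectral measure of a self-adjoint operator $T$ with respect to a vector $v$ is the measure $\nu$ such that $\jap{\varphi(T)v,v}=\int\varphi\,\dd\nu$ for all bounded continuous $\varphi$. If the vectors $\varphi(T)v$ form a dense set, $v$ is called \emph{cyclic}. The vectors relevant to us are singled out by the next statement, which is \cite[Theorem~1.7]{PT}. We reprove it along with the main results.

\begin{theorem}\label{thm.v}
\begin{enumerate}[\rm (i)]
\item
For $\mu\in\Mf$, exactly one vector $v_\mu\in\overline{\Ran\Gamma_\mu}$ satisfies
\[
\jap{v_\mu,\Gamma_\mu^{1/2}g}=\int_0^\infty h_\mu(t)\overline{g(t)}\dd t,\qquad \forall g\in\Cc.
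\]
It is cyclic for $\Gamma_\mu^\perp$, and $\norm{v_\mu}^2=\mu(\bbR_+)$.
\item
For $\mu\in\Mc$, exactly one vector $w_\mu\in\overline{\Ran\Gamma_\mu}$ satisfies
\[
\jap{w_\mu,\Gamma_\mu^{1/2}g}=\int_0^\infty\!\!\int_0^\infty h_\mu(t+s)\overline{g(t)}\dd s\,\dd t,\qquad \forall g\in\Cc.
\]
It is cyclic for $\Gamma_\mu^\perp$, and $\norm{w_\mu}^2=\int_0^\infty x^{-2}\dd\mu(x)$.
\end{enumerate}
\end{theorem}

\begin{definition*}[Maps $\Omega$ and $\Omega^\#$]
For $\mu\in\Mf$, let $\Omega(\mu)$ be the spectral measure of $\Gamma_\mu$ with respect to $v_\mu$. For $\mu\in\Mc$, let $\Omega^\#(\mu)$ be the spectral measure of $\Gamma_\mu$ with respect to $w_\mu$.
\end{definition*}
Both vectors are orthogonal to $\Ker\Gamma_\mu$, so both maps take values in $\Mf$.

\section{Main results}\label{sec.main}

\subsection{The two theorems}
The following results are due to Pushnitski and Treil \cite[Theorems~2.1 and~2.2]{PT}. Our contribution is the proof.

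\begin{theorem}\label{thm.main}
For every $\mu\in\Mf$,
\[
\Omega(\Omega(\mu))=\mu,
\]
and the measures $\mu$ and $\Omega(\mu)$ have the same total mass. In particular, $\Omega$ maps $\Mf$ bijectively onto itself.
\end{theorem}

Define $\mu^\#$ by requiring that
\[
\int_0^\infty\varphi(x)\dd\mu^\#(x)=\int_0^\infty\varphi(1/y)\frac{\dd\mu(y)}{y^2}
\]
for all Borel functions $\varphi\geq0$. Then $\mu^{\#\#}=\mu$, and $\#$ interchanges $\Mf$ and $\Mc$.

\begin{theorem}\label{thm.co}
For every $\mu\in\Mc$ we have $\Omega^\#(\mu)=\Omega(\mu^\#)$. Hence $\Omega^\#:\Mc\to\Mf$ is a bijection with the inverse $\#\circ\Omega$.
\end{theorem}

\subsection{Earlier work}
Lyapunov equations entered the inverse spectral theory of Hankel operators through the work of Ober \cite{Ober} and were developed by Megretskii, Peller and Treil \cite{MPT}. For measures with finite support, Theorem~\ref{thm.main} is a statement about weighted Cauchy matrices, and it has a short proof by linear algebra \cite{PT2}. For general finite measures, the only proof we know of is the original one in \cite{PT}. The recent study \cite{Pu} of eigenfunctions of bounded positive Hankel operators builds on that construction.

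\section{Discussion and key ideas}\label{sec.ideas}

\subsection{Notation and standard facts}
Inner products are linear in the first argument. The one in $L^2(\mu)$ is written as $\jap{\cdot,\cdot}_\mu$. We write $X_\mu$ for the self-adjoint operator of multiplication by $x$ in $L^2(\mu)$, and $\1_\mu$ for the constant function $1$.

Besides the spectral theorem, we need three textbook facts; for the first two see e.g.\ \cite{Sch}.
\begin{enumerate}[\rm (a)]
\item
A self-adjoint operator has no proper self-adjoint extensions.
\item
If $L$ is closed and densely defined, then $L^*L$ and $LL^*$ are self-adjoint and non-negative, with the kernels $\Ker L$ and $\Ker L^*$. If $\Ker L^*=\{0\}$, the polar decomposition provides an isometry $V$ of the target space of $L$ onto $(\Ker L)^\perp$ such that
\[
(L^*L)^{1/2}=VL,\qquad LL^*=V^*(L^*L)V.
\]
\item
A finite complex measure on $\bbR_+$ with zero Laplace transform is zero.
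\end{enumerate}

\subsection{The original argument}
The calculations in this subsection and the next one are formal and serve only as motivation. As in \cite{PT}, we pass from $\Gamma_\mu$ to the operator $G=LL^*$ in $L^2(\mu)$, whose kernel is $1/(x+y)$. With $X=X_\mu$, it satisfies the Lyapunov equation
\begin{equation}\label{eq.lyap}
XG+GX=P,\qquad P=\jap{\cdot,\1_\mu}_\mu\1_\mu.
\end{equation}
One wants to solve \eqref{eq.lyap} for $X$, and so to find that $X$ has the kernel $1/(\lambda+\kappa)$ in the spectral representation of $G$.

The obstacle is that both $X$ and $G$ may be unbounded. In \cite{PT} the equation is solved in the sense of quadratic forms on a dense set, and this set is then shown to be a core for two different forms. That argument relies on the Heinz inequality and on the theorem of \cite{Ya,PT0} that the minimal and maximal realizations of the Laplace transform agree; see Theorem~4.1 and Lemmas~5.2, 5.4 and~5.6 of \cite{PT}.

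\subsection{Changing the unknown}
We solve for the product $A=XG$ instead of $X$. Its kernel $x/(x+y)$ lies between $0$ and $1$, so $A$ is bounded. Since $A+A^*=P$ and $A^*G=GXG=GA$, we have
\begin{equation}\label{eq.lyapA}
AG+GA=PG.
\end{equation}
Because the unknown is now bounded, \eqref{eq.lyapA} can be integrated on the whole space, just as for matrices (Lemma~\ref{lma.A}). To recover $X$ from $A$ one only has to divide a function by the independent variable. The single question about domains that remains is settled by the inequality $A+A^*\geq0$ (Lemma~\ref{lma.max}).

Several ingredients are borrowed. The operator $G$, the boundedness of $XG$ and the change of variable $x\mapsto1/x$ all appear in \cite{PT}. Integration of a Lyapunov equation along a semigroup is classical and is used in \cite{MPT,PT,PT2}. Describing an unbounded Hankel operator through a bounded weighted one is an idea of Berg and Szwarc \cite{BS}, and a positivity argument akin to that of Lemma~\ref{lma.max} occurs in \cite[Section~3]{PT0}. What we add is the use of \eqref{eq.lyapA} together with Lemma~\ref{lma.max}, which makes the analysis of form domains unnecessary. No result of these papers is assumed below.

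\subsection{The structure of the paper}
Section~\ref{sec.L} collects elementary properties of $L$. The substance of the proof is in Section~\ref{sec.G}. Section~\ref{sec.H} translates the outcome into the language of Hankel operators.

\section{The Laplace transform}\label{sec.L}

Let $\mu$ be finite or co-finite. In both cases the function $1/(1+x)$ belongs to $L^2(\mu)$. Therefore, for every $u\in L^2(\mu)$ the integrals
\[
(\calL_\mu u)(t)=\int_0^\infty e^{-ty}u(y)\dd\mu(y),\qquad
(\calC_\mu u)(x)=\int_0^\infty\frac{u(y)}{x+y}\dd\mu(y)
\]
converge absolutely for all $t,x>0$ and define continuous functions. These functions need not be square integrable. Applying fact (c) to the finite measure $e^{-y}u(y)\dd\mu(y)$, we see that
\begin{equation}\label{eq.inj}
\calL_\mu u=0\quad\Longrightarrow\quad u=0.
\end{equation}

\begin{lemma}\label{lma.L}
Let $\mu$ be finite or co-finite.
\begin{enumerate}[\rm (i)]
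\item
The operator $L$ is closed, $\Cc\subset\Dom L$, and
\begin{equation}\label{eq.dual}
\jap{u,Lg}_\mu=\int_0^\infty(\calL_\mu u)(t)\overline{g(t)}\dd t,
\qquad u\in L^2(\mu),\quad g\in\Cc.
\end{equation}
\item
The non-negative self-adjoint operator $G_\mu:=LL^*$ has trivial kernel, and $G_\mu u=\calC_\mu u$ for all $u\in\Dom G_\mu$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) If $f_n\to f$ in $L^2$, then $\calL f_n\to\calL f$ at every point of $\bbR_+$ by Cauchy--Schwarz. So if $Lf_n$ converges in $L^2(\mu)$, its limit is $\calL f$, and $L$ is closed. For $g\in\Cc$ we have $(\calL\abs{g})(x)\leq C/(1+x)$. This shows that $g\in\Dom L$ and justifies the use of Fubini's theorem, which gives \eqref{eq.dual}.

(ii) By \eqref{eq.dual}, $L^*u=\calL_\mu u$ for every $u\in\Dom L^*$. Hence $\Ker G_\mu=\Ker L^*=\{0\}$ by \eqref{eq.inj}. For $u\in\Dom G_\mu$ we obtain
\[
(G_\mu u)(x)=\int_0^\infty\!\!\int_0^\infty e^{-t(x+y)}u(y)\dd\mu(y)\,\dd t=(\calC_\mu u)(x),
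\]
where Fubini's theorem applies since $(\calC_\mu\abs{u})(x)<\infty$.
\end{proof}

\section{Analysis in $L^2(\mu)$}\label{sec.G}

\subsection{The operator $A_\mu$ and the domain of $G_\mu$}
Until Section~\ref{sec.cofinite}, $\mu$ is finite. Define
\[
(A_\mu u)(x)=x(\calC_\mu u)(x)=\int_0^\infty\frac{x}{x+y}u(y)\dd\mu(y).
\]
The kernel is bounded and the measure is finite, so $A_\mu$ is a bounded operator in $L^2(\mu)$. Its adjoint has the kernel $y/(x+y)$. Adding the two kernels gives
\begin{equation}\label{eq.sum}
A_\mu+A_\mu^*=\jap{\cdot,\1_\mu}_\mu\1_\mu.
\end{equation}

\begin{lemma}\label{lma.max}
Let $\mu\in\Mf$. If $u\in L^2(\mu)$ and $\calC_\mu u\in L^2(\mu)$, then $u\in\Dom G_\mu$ and $G_\mu u=\calC_\mu u$.
\end{lemma}

\begin{proof}
Put $u_0=(G_\mu+I)^{-1}(\calC_\mu u+u)$ and $f=u-u_0$. By Lemma~\ref{lma.L}(ii) we have $\calC_\mu u_0+u_0=\calC_\mu u+u$, that is, $f=-\calC_\mu f$. Multiplying by $x\overline{f(x)}$, integrating and using \eqref{eq.sum}, we get
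\[
\int_0^\infty x\abs{f(x)}^2\dd\mu(x)=-\Re\jap{A_\mu f,f}_\mu=-\tfrac12\abs{\jap{f,\1_\mu}_\mu}^2\leq0.
\]
Hence $f=0$ and $u=u_0\in\Dom G_\mu$.
\end{proof}

We record three immediate consequences:
\begin{align}
u\in\Dom G_\mu\quad&\Longrightarrow\quad G_\mu u\in\Dom X_\mu\ \text{ and }\ X_\mu G_\mu u=A_\mu u,\label{eq.XG}\\
u\in\Dom X_\mu\quad&\Longrightarrow\quad X_\mu u\in\Dom G_\mu\ \text{ and }\ G_\mu X_\mu u=A_\mu^*u,\label{eq.GX}\\
A_\mu u=0\quad&\Longrightarrow\quad u=0.\label{eq.ker}
\end{align}
Indeed, \eqref{eq.XG} is Lemma~\ref{lma.L}(ii) multiplied by $x$. Next, \eqref{eq.GX} follows from Lemma~\ref{lma.max} because $\calC_\mu(X_\mu u)=A_\mu^*u$. Finally, if $A_\mu u=0$, then $\calC_\mu u=0$, and so $u\in\Ker G_\mu=\{0\}$ by the same lemma.

\subsection{Solving the Lyapunov equation}
Let $\sigma$ be the spectral measure of $G_\mu$ with respect to $\1_\mu$. Since $G_\mu$ is non-negative with trivial kernel, $\sigma$ is concentrated on $\bbR_+$. Thus
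\begin{equation}\label{eq.mass}
\sigma\in\Mf,\qquad \sigma(\bbR_+)=\norm{\1_\mu}_\mu^2=\mu(\bbR_+).
\end{equation}
By the spectral theorem, $\varphi\mapsto\varphi(G_\mu)\1_\mu$ is an isometry from $L^2(\sigma)$ into $L^2(\mu)$. We do not know yet that it is onto. Let $U:L^2(\mu)\to L^2(\sigma)$ be its adjoint, so that
\begin{equation}\label{eq.U}
\jap{\varphi(G_\mu)f,\1_\mu}_\mu=\int_0^\infty\varphi(\lambda)(Uf)(\lambda)\dd\sigma(\lambda)
\end{equation}
for $f\in L^2(\mu)$ and bounded Borel functions $\varphi$ on $\bbR_+$.

\begin{lemma}\label{lma.A}
We have $A_\mu=U^*A_\sigma^*U$.
\end{lemma}

\begin{proof}
In this proof we omit the subscript $\mu$. Take any $f,g\in L^2(\mu)$ and set
\[
f_t=e^{-tG}f,\qquad g_t=e^{-tG}g,\qquad F(t)=\jap{Af_t,g_t}.
\]
Since $A$ is bounded, $F$ is continuous on $[0,\infty)$ and smooth on $\bbR_+$. Since $\Ker G=\{0\}$, we have $F(t)\to0$ as $t\to\infty$. For $t>0$ the vectors $f_t,g_t$ lie in $\Dom G$, and \eqref{eq.XG} gives
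\[
\jap{Af_t,Gg_t}=\jap{XGf_t,Gg_t}=\jap{Gf_t,XGg_t}=\jap{A^*Gf_t,g_t}.
\]
Combining this with \eqref{eq.sum} and \eqref{eq.U}, we find
\begin{align*}
-F'(t)&=\jap{AGf_t,g_t}+\jap{Af_t,Gg_t}=\jap{Gf_t,\1}\jap{\1,g_t}\\
&=\int_0^\infty\!\!\int_0^\infty\lambda e^{-t(\lambda+\kappa)}(Uf)(\lambda)\overline{(Ug)(\kappa)}\,\dd\sigma(\kappa)\,\dd\sigma(\lambda).
\end{align*}
Now integrate over $t\in\bbR_+$. Fubini's theorem applies, because $Uf,Ug\in L^1(\sigma)$ and $\int_0^\infty\lambda e^{-t(\lambda+\kappa)}\dd t=\lambda/(\lambda+\kappa)\leq1$. The result is
\[
\jap{Af,g}=\int_0^\infty\!\!\int_0^\infty\frac{\lambda}{\lambda+\kappa}(Uf)(\lambda)\overline{(Ug)(\kappa)}\,\dd\sigma(\kappa)\,\dd\sigma(\lambda)
=\jap{Uf,A_\sigma Ug}_\sigma.\qedhere
\]
\end{proof}

\subsection{Interchanging $X_\mu$ and $G_\mu$}

\begin{theorem}\label{thm.swap}
Let $\mu\in\Mf$. Then $\1_\mu$ is cyclic for $G_\mu$, the operator $U$ is unitary, and
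\[
U\1_\mu=\1_\sigma,\qquad UG_\mu U^*=X_\sigma,\qquad UX_\mu U^*=G_\sigma.
\]
Consequently, the spectral measure of $G_\sigma$ with respect to $\1_\sigma$ is $\mu$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lma.A} and \eqref{eq.ker}, $\Ker U\subset\Ker A_\mu=\{0\}$. So the isometry $U^*:\varphi\mapsto\varphi(G_\mu)\1_\mu$ is onto. This means that $\1_\mu$ is cyclic and $U$ is unitary, and the first two identities follow from the spectral theorem.

Taking adjoints in Lemma~\ref{lma.A}, we now get $UA_\mu^*=A_\sigma U$. For $f\in\Dom X_\mu$, this and \eqref{eq.GX} yield
\[
X_\sigma UX_\mu f=UG_\mu X_\mu f=UA_\mu^*f=A_\sigma Uf.
\]
Dividing by the independent variable, we obtain $UX_\mu f=\calC_\sigma Uf$ almost everywhere with respect to $\sigma$. By Lemma~\ref{lma.max}, applied to the finite measure $\sigma$, it follows that $Uf\in\Dom G_\sigma$ and $G_\sigma Uf=UX_\mu f$. Thus $UX_\mu U^*\subset G_\sigma$, and since both operators are self-adjoint, they are equal.

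The last assertion holds because the spectral measure of $X_\mu$ with respect to $\1_\mu$ is $\mu$.
\end{proof}

\subsection{Co-finite measures}\label{sec.cofinite}
For $\mu\in\Mc$, the function $\theta_\mu(x)=1/x$ is in $L^2(\mu)$. By the definition of $\mu^\#$, the formula $(\Theta f)(x)=f(1/x)/x$ defines a unitary operator from $L^2(\mu)$ onto $L^2(\mu^\#)$.

\begin{lemma}\label{lma.co}
For $\mu\in\Mc$, we have $\Theta\theta_\mu=\1_{\mu^\#}$ and $\Theta G_\mu\Theta^*=G_{\mu^\#}$.
\end{lemma}

\begin{proof}
The first identity is evident. For $f\in\Dom G_\mu$, a change of variable and Lemma~\ref{lma.L}(ii) give
\[
(\calC_{\mu^\#}\Theta f)(x)=\int_0^\infty\frac{f(y)}{xy+1}\dd\mu(y)
=\frac1x(\calC_\mu f)(1/x)=(\Theta G_\mu f)(x)
\]
for $\mu^\#$-almost all $x$. Lemma~\ref{lma.max} for the finite measure $\mu^\#$ shows that $\Theta G_\mu\Theta^*\subset G_{\mu^\#}$. Again, both sides are self-adjoint and therefore equal.
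\end{proof}

\section{Return to Hankel operators}\label{sec.H}

Let $\mu$ be finite or co-finite. By Lemma~\ref{lma.L} and fact (b), there is an isometry $V$ of $L^2(\mu)$ onto $\overline{\Ran\Gamma_\mu}$ such that $\Gamma_\mu^{1/2}=VL$ and $G_\mu=V^*\Gamma_\mu V$. In particular, $V$ is a unitary equivalence between $G_\mu$ and $\Gamma_\mu^\perp$.

\begin{proof}[Proof of Theorem~\ref{thm.v}]
Every element of $\overline{\Ran\Gamma_\mu}$ has the form $Vu$ with $u\in L^2(\mu)$. By \eqref{eq.dual},
\[
\jap{Vu,\Gamma_\mu^{1/2}g}=\jap{u,Lg}_\mu=\int_0^\infty(\calL_\mu u)(t)\overline{g(t)}\dd t,\qquad g\in\Cc.
\]
In view of \eqref{eq.inj}, these numbers determine $u$. This proves uniqueness in both parts. In the finite and the co-finite case, respectively, we have
\[
(\calL_\mu\1_\mu)(t)=h_\mu(t),\qquad (\calL_\mu\theta_\mu)(t)=\int_0^\infty h_\mu(t+s)\dd s.
\]
Hence the required vectors are
\begin{equation}\label{eq.vw}
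v_\mu=V\1_\mu,\qquad w_\mu=V\theta_\mu,
\end{equation}
and their norms are as stated. They are cyclic by Theorem~\ref{thm.swap} and Lemma~\ref{lma.co}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.main}]
By \eqref{eq.vw}, for every finite measure $\mu$ the measure $\sigma=\Omega(\mu)$ is the spectral measure of $G_\mu$ with respect to $\1_\mu$. Likewise, $\Omega(\sigma)$ is the spectral measure of $G_\sigma$ with respect to $\1_\sigma$, which equals $\mu$ by Theorem~\ref{thm.swap}. The total masses agree by \eqref{eq.mass}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.co}]
By \eqref{eq.vw}, $\Omega^\#(\mu)$ is the spectral measure of $G_\mu$ with respect to $\theta_\mu$. By Lemma~\ref{lma.co}, this is the spectral measure of $G_{\mu^\#}$ with respect to $\1_{\mu^\#}$, that is, $\Omega(\mu^\#)$. The formula for the inverse follows since both $\#$ and $\Omega$ are involutions.
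\end{proof}

\begin{thebibliography}{9}

\bibitem{BS}
C.~Berg and R.~Szwarc,
\emph{Self-adjoint operators associated with Hankel moment matrices},
J. Funct. Anal. \textbf{283} (2022), 109674.

\bibitem{MPT}
A.~V.~Megretskii, V.~V.~Peller and S.~R.~Treil,
\emph{The inverse spectral problem for self-adjoint Hankel operators},
Acta Math. \textbf{174} (1995), 241--309.

\bibitem{Ober}
R.~Ober,
\emph{A note on a system theoretic approach to a conjecture by Peller--Khrushchev},
Systems Control Lett. \textbf{8} (1987), 303--306.

\bibitem{Pu}
A.~Pushnitski,
\emph{Eigenfunctions of positive integral Hankel operators},
arXiv:2606.08264.

\bibitem{PT0}
A.~Pushnitski and S.~Treil,
\emph{Unbounded integral Hankel operators},
arXiv:2502.04175.

\bibitem{PT}
A.~Pushnitski and S.~Treil,
\emph{Inverse spectral problems for positive Hankel operators},
arXiv:2503.22189.

\bibitem{PT2}
A.~Pushnitski and S.~Treil,
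\emph{The spectral map for weighted Cauchy matrices is an involution},
arXiv:2504.18707.

\bibitem{Sch}
K.~Schm\"udgen,
\emph{Unbounded self-adjoint operators on Hilbert space},
Graduate Texts in Mathematics 265, Springer, 2012.

\bibitem{Ya}
D.~R.~Yafaev,
\emph{Quasi-Carleman operators and their spectral properties},
Integral Equations Operator Theory \textbf{81} (2015), 499--534.

\end{thebibliography}

\end{document}
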